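\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}

\title[Weak type bounds for Dunkl Riesz transforms]{Optimal weak type bounds for Riesz transforms for the Dunkl transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove weak type $(1,1)$ bounds for the Dunkl Riesz transforms which do not depend on the multiplicity and have the optimal order for every irreducible root system. For the vector of Riesz transforms this order is $\sqrt N\log N$ for $A_N$, $B_N$, $D_N$ and $\sqrt{\log m}$ for $I_2(m)$.
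\end{abstract}

\maketitle

\section{Introduction}
The Euclidean Riesz transforms $R_j=-\partial_j(-\Delta)^{-1/2}$ are of weak type $(1,1)$ on $\mathbb R^N$, and their $L^p$-boundedness for $1<p<\infty$ follows by interpolation and duality. Janakiraman \cite{Ja} showed that the weak type norm of $R_j$ is $O(\log N)$. Ouyang, Spector and Stockdale \cite{OSS} recently obtained the bound $2$ for the whole vector $(R_1,\dots,R_N)$, and the exact constant for one component was then found in \cite{BHV}. We study the same question in Dunkl theory, where the answer is different.

Dunkl \cite{D} attached commuting differential-difference operators to a root system $R$ and a multiplicity function $k\ge0$. The corresponding Riesz transforms $\RR_j$ were introduced by Thangavelu and Xu \cite{TX}. Amri and Sifi \cite{AS} proved that they are bounded on $L^p$ for $1<p<\infty$, by way of a weak type inequality with an unspecified constant. Hejna \cite{He} and D'Emilio and Wick \cite{DW} gave explicit $L^p$-bounds, which grow with $k$ for general root systems. At the endpoint the best result known to us is due to Mukherjee \cite{Mu}: the weak type norm of $\RR=(\RR_1,\dots,\RR_N)$ is at most
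$$2+\#\{\alpha\in R_+:\ k(\alpha)>0\}.$$
This is of order $N^2$ for $A_N$ and of order $m$ for the dihedral system $I_2(m)$. Whether any such loss is needed was left open there.

We find the true orders. Let $r$ be the rank of $R$, write $\RR_\xi=\ip{\xi}{\RR}$ for a unit vector $\xi$, and put
$$\LL(R)=\log|R|\quad\text{if } r\neq2,\qquad \LL(R)=\sqrt{\log|R|}\quad\text{if } r=2.$$
We prove that for all $R$, $k$ and $\xi$
\begin{equation}\label{main}
\norm{\RR_\xi}_{L^1\to L^{1,\infty}}\le C\LL(R),\qquad \norm{\RR}_{L^1\to L^{1,\infty}}\le C\sqrt r\,\LL(R),
\end{equation}
with an absolute constant $C$. If $R$ is irreducible of rank $N$ and $k>0$ is constant, both inequalities can be reversed up to a factor $c\min(k,1)$, the first one for a suitable $\xi$. So the dimension-free bound of \cite{OSS} fails for every $k>0$, even for a single transform. We do not claim optimality for reducible systems or uniformly as $k\to0$. Nor do we decide whether, for fixed $p>1$, the $L^p$-norm of $\RR_\xi$ is bounded independently of $R$.

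The proof starts from the obstacle decomposition of \cite{OSS}, as used in \cite{Mu}. Instead of discarding all the reflections of the exceptional set, we estimate the reflected terms. For this we combine Hardy inequalities adapted to clusters of walls with weighted resolvent estimates in the manner of \cite{Da,DH}. The Hardy inequalities rest on a three-point identity familiar from many-particle Hardy inequalities \cite{HO,Ve}.

Section 2 contains the background and the obstacle decomposition. In Section 3 we prove \eqref{main}, show that it is optimal, and deduce $L^p$-inequalities. The letters $C$ and $c$ always stand for positive \emph{absolute} constants.

\section{Preliminaries}
For the facts recalled here see \cite{D,dJ,Ro} and \cite[Section 2]{Mu}. All functions are real valued.

Let $R\ne\emptyset$ be a reduced root system in $\mathbb R^N$ with $|\alpha|^2=2$ for all roots. Let $R_+$ be a positive subsystem, $G$ the group generated by the reflections $\sigma_\alpha$, and $k:R\to[0,\infty)$ a $G$-invariant function. Sums over roots run over $R_+$, and we often write $k$ for $k(\alpha)$. A point is regular if it lies on no wall $\alpha^\perp$. Put
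$$dm_k=w\,dx,\quad w(x)=\prod_{\alpha\in R_+}|\ip\alpha x|^{2k(\alpha)},\quad \delta_\alpha u(x)=\frac{u(x)-u(\sigma_\alpha x)}{\ip\alpha x},$$
and let $\norm{\cdot}_{p,k}$ be the norm of $L^p(m_k)$. The Dunkl gradient and Laplacian are
\begin{equation}\label{grad}
\nabla_ku=\nabla u+\sum_\alpha k\,\alpha\,\delta_\alpha u,\qquad
\Delta_ku=\Delta u+2\sum_\alpha k\,\frac{\partial_\alpha u-\delta_\alpha u}{\ip\alpha x}.
\end{equation}
The Dunkl transform is unitary on $L^2(m_k)$ and turns $T_\xi=\ip\xi{\nabla_k}$ into multiplication by $i\ip\xi\cdot$. We write $\Lambda=(-\Delta_k)^{1/2}$ and denote its domain by $H^1_k$. We shall use the following facts.
\begin{itemize}
\item[(i)] $e^{t\Delta_k}$ and $e^{-t\Lambda}$ are symmetric Markov semigroups commuting with $G$. In particular $s(s-\Delta_k)^{-1}$ and $s(s+\Lambda)^{-1}$, $s>0$, are positive contractions of every $L^p(m_k)$.
\item[(ii)] $C_c^\infty$ is dense in $H_k^1$. Each $u\in H^1_k$ is locally in $W^{1,2}$ off the walls, $\nabla_ku$ is given a.e.\ by \eqref{grad}, and
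\begin{equation}\label{energy}
\norm{\Lambda u}_{2,k}^2=\norm{\nabla_ku}_{2,k}^2=\int\Big(|\nabla u|^2+\sum_\alpha k\,(\delta_\alpha u)^2\Big)dm_k.
\end{equation}
Hence $\nabla u=0$ a.e.\ on $\{u=0\}$. The space $H^1_k$ contains the compactly supported Lipschitz functions, and Lipschitz maps vanishing at $0$ operate on it.
\item[(iii)] The polynomial $\varpi(x)=\prod_{\alpha\in R_+}\ip\alpha x$ divides every skew-invariant polynomial, so $\Delta_k\varpi=0$. For $k=0$ this reads
\begin{equation}\label{harm}
\Big|\sum_\alpha\frac{\alpha}{\ip\alpha x}\Big|^2=2\sum_\alpha\frac1{\ip\alpha x^2}.
\end{equation}
\end{itemize}

We fix $\eta>0$, on which no constant will depend, and set
\begin{equation}\label{U}
U=(\eta+\Lambda)^{-1}=\frac1\pi\int_0^\infty\frac{\sqrt s}{s+\eta^2}\,(s-\Delta_k)^{-1}ds.
\end{equation}
The next statement is a variant of the decompositions in \cite{OSS,Mu}. The shift by $\eta$ allows a short proof.

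\begin{proposition}\label{obst}
Let $f\in L^1(m_k)\cap L^2(m_k)$ and $\lambda>0$. Then $Uf=U\mu+u$ with $u\in H_k^1$ and
$$|\mu|\le\lambda,\qquad\norm\mu_{1,k}\le\norm f_{1,k},\qquad m_k\{u\ne0\}\le\norm f_{1,k}/\lambda.$$
\end{proposition}
\begin{proof}
Let $\Pi(t)=\max(-\lambda,\min(t,\lambda))$ and $\delta>0$. The map
$$v\mapsto(1+\delta\eta+\delta\Lambda)^{-1}(f+v-\Pi(v))$$
is a strict contraction of $L^1\cap L^2$. Let $v$ be its fixed point, $\mu_\delta=\Pi(v)$ and $u_\delta=\delta v$. Then $Uf=U\mu_\delta+u_\delta$. Since $|v-\Pi(v)|=|v|-|\mu_\delta|$, taking $L^1$-norms in the fixed point equation gives $\norm{\mu_\delta}_{1,k}\le\norm f_{1,k}$. Consequently $m_k\{|u_\delta|>\lambda\delta\}\le\norm f_{1,k}/\lambda$, the $\mu_\delta$ are bounded in $L^2$, and the $u_\delta$ are bounded in $H^1_k$. Along a sequence $\delta\to0$ we have $\mu_\delta\to\mu$ and $u_\delta\to u$ weakly, and also $u_\delta\to u$ a.e.\ by Rellich's theorem. The bounds on $\mu_\delta$ pass to the weak limit, and Fatou's lemma gives the last inequality.
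\end{proof}

\section{Weak type bounds for the Riesz transforms}
The vector of Riesz transforms is $\RR=-\nabla_k\Lambda^{-1}$. It is an isometry on $L^2(m_k)$, it is the strong limit of $-\nabla_kU$ as $\eta\to0$, and $\RR_\xi^*=-\RR_\xi$. By $\norm S_{L^1\to L^{1,\infty}}$ we mean the least $W$ such that $\lambda\,m_k\{|Sf|>\lambda\}\le W\norm f_{1,k}$ for all $\lambda>0$ and $f\in L^1\cap L^2$.

We call $\beta:\mathbb R^N\to(0,\infty]$ an \emph{$\varepsilon$-Hardy weight} if $1/\beta$ is $G$-invariant, $\varepsilon$-Lipschitz and a.e.\ positive, and if
$$\norm{\beta v}_{2,k}\le\norm{\nabla v}_{2,k},\qquad v\in H^1_k.$$
Note that then $|\nabla\log\beta|\le\varepsilon\beta$. For a positive function $\omega$ we put
$$\GG(\omega)=|\nabla\log\omega|^2+\sum_\alpha k\,\frac{(\delta_\alpha\omega)^2}{\omega\cdot(\omega\circ\sigma_\alpha)}.$$
Our analytic tool is the following, where $p'=p/(p-1)$.

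\begin{theorem}\label{hardy}
Let $\beta$ be an $\varepsilon$-Hardy weight.
\begin{itemize}
\item[(a)] $\norm{\beta U}_{L^1\to L^{1,\infty}}\le2$.
\item[(b)] Let $\varepsilon\le1/32$ and $1<p\le2$. Suppose that $\log\omega$ is bounded, is locally Lipschitz on $\{\beta<\infty\}$, and that $\GG(\omega)^{1/2}\le\beta/(8p')$. Then the norm of $\beta U$ on $L^p(\omega\,dm_k)$ is at most $C(\sqrt{p'}+p'\sqrt\varepsilon)$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (a) follows from Proposition \ref{obst} and Chebyshev's inequality, since $\norm{\beta U\mu}_{2,k}^2\le\norm\mu_{2,k}^2\le\lambda\norm f_{1,k}$.

For (b), let $0\le f\in L^1\cap L^\infty$ and $u=(s-\Delta_k)^{-1}f$. We first show that
\begin{equation}\label{res}
\int\Big(s+\frac{\beta^2}{2p'}\Big)u^p\omega\,dm_k\le\int fu^{p-1}\omega\,dm_k
\end{equation}
under the weaker assumption $\GG(\omega)^{1/2}\le\beta/(4p')$.

Multiplication by $\omega$ preserves $H^1_k$. Indeed, for $v\in C_c^\infty$ the function $\omega v\min(1,(t/\beta-1)_+)$ is Lipschitz with compact support. By Hardy's inequality its energy \eqref{energy} is bounded by a multiple of that of $v$, uniformly in $t$, so we may let $t\to\infty$ and use density. The same applies to $\omega^{1/2}$.

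For $\theta>0$ put $\varphi=u\max(u,\theta)^{p-2}$, $z=(u\varphi)^{1/2}$ and $v=\omega^{1/2}z$. Testing the equation against $\omega\varphi$ gives
$$\int f\varphi\,\omega\,dm_k=\int\Big(sv^2+\ip{\nabla u}{\nabla(\omega\varphi)}+\sum_\alpha k\,\delta_\alpha u\;\delta_\alpha(\omega\varphi)\Big)dm_k.$$
On both sets $\{u>\theta\}$ and $\{u\le\theta\}$ we have
$$\ip{\nabla u}{\nabla(\omega\varphi)}\ge\omega\Big(\frac2{p'}|\nabla z|^2-2z|\nabla z||\nabla\log\omega|\Big).$$
Let $X=\norm{\nabla v}_{2,k}$ and $Y=\norm{\omega^{1/2}\nabla z}_{2,k}$. As $\norm{v\nabla\log\omega}_{2,k}\le X/(4p')$, we have $Y\ge15X/16$. So the gradient term contributes at least
$$Y(2Y-X/2)/p'\ge X^2/p'\ge\norm{\beta v}_{2,k}^2/p'.$$
For the difference terms, let a tilde denote the value at $\sigma_\alpha x$, and suppose that $u\ge\tilde u$. The product $(u-\tilde u)(\omega\varphi-\tilde\omega\tilde\varphi)$ is negative only if $\omega/\tilde\omega<\tilde\varphi/\varphi\le(\tilde u/u)^{p-1}$. In that case $u-\tilde u\le p'u(1-\omega/\tilde\omega)$ by Bernoulli's inequality, and $\tilde\omega\tilde\varphi-\omega\varphi\le(\tilde\omega-\omega)\varphi$. By symmetry we always have
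$$(u-\tilde u)(\omega\varphi-\tilde\omega\tilde\varphi)\ge-p'\,\frac{(\omega-\tilde\omega)^2}{\omega\tilde\omega}\,(v^2+\tilde v^2).$$
These terms thus contribute at least $-2p'\int\GG(\omega)v^2dm_k\ge-\norm{\beta v}_{2,k}^2/(8p')$. Letting $\theta\to0$ proves \eqref{res}.

Now let $\omega$ be as in the statement, and write $\norm\cdot$ for norms in $L^p(\omega\,dm_k)$. If $b$ is a truncation of $\beta$ to a compact subinterval of $(0,\infty)$ and $|a|\varepsilon\le1/(8p')$, then \eqref{res} applies to $\omega b^a$. Take $a=2(p-1)$, remove the lower truncation, use H\"older's inequality, and remove the upper truncation. Since $u$ increases as $s\downarrow0$, we get
\begin{equation}\label{low}
\norm{\beta^2\sup_{s>0}(s-\Delta_k)^{-1}f}\le2p'\norm f.
\end{equation}
Next take $a=\pm a_0$, where $a_0=\min(1,1/(8\varepsilon p'))$. With $E_i=\{2^i\le\beta<2^{i+1}\}$ we get
\begin{equation}\label{high}
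\norm{1_{E_i}(s-\Delta_k)^{-1}1_{E_j}}\le2s^{-1}2^{-a_0|i-j|/2}.
\end{equation}
By \eqref{U}, $\beta Uf\le\beta\int_0^\infty s^{-1/2}(s-\Delta_k)^{-1}f\,ds$. On $E_i$ we split this integral at $s=4^i/t$. By \eqref{low} the lower parts have total norm at most $Cp't^{-1/2}\norm f$. By \eqref{high} and Young's inequality on $\mathbb Z$, the upper parts have total norm at most $Ct^{1/2}a_0^{-1}\norm f$. The choice $t=a_0p'$ gives (b).
\end{proof}

We now sort the roots by their position relative to a regular point $x$. Each $G$-orbit $\OO\subset R$ is a root system on which $k$ is constant, and each irreducible component of $R$ consists of at most two orbits. Using the classification \cite{Hu}, we define a \emph{height} $h_\alpha(x)$ for $\alpha\in\OO$ as follows.
\begin{itemize}
\item[(A)] In a classical component of rank at least $3$, let $\OO$ be $\{e_a-e_b\}$ or $\{\pm e_a\pm e_b\}$, $1\le a\ne b\le n$. Put $y_a=x_a$ in the first case and $y_a=|x_a|$ in the second, and let $z_1<\dots<z_n$ be these numbers in increasing order. If $\alpha$ involves the indices $a,b$, with $y_a=z_i$ and $y_b=z_j$, then $h_\alpha=|i-j|$.
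\item[(B)] In a component of rank $2$, the walls of $\OO$ are $m$ equally spaced lines in a plane. We let $h_\alpha$ be the least $j$ such that $\alpha^\perp$ is the $j$-th line met when turning from $x$ in one of the two directions. If $\rho$ is the length of the projection of $x$ on the plane, then $|\ip\alpha x|\le Ch_\alpha\rho/m$, and $|\ip\alpha x|\ge ch_\alpha\rho/m$ when $h_\alpha\ge2$.
\item[(C)] Any other orbit is of the form $\{\pm\sqrt2e_a\}$ or has at most $240$ roots. Here $h_\alpha=1$.
\end{itemize}
In all cases $h_\alpha(\sigma_\alpha x)=h_\alpha(x)$. Roots with $k(\alpha)=0$ are ignored from now on. Given $\kappa>0$, put $M=\lceil\kappa/k(\alpha)\rceil$. We say that $\alpha$ is \emph{$\kappa$-near}, \emph{$\kappa$-middle} or \emph{$\kappa$-far} at $x$ according as $h_\alpha<M$, $M\le h_\alpha<2M$ or $h_\alpha\ge2M$. Finally we set
$$\ell=2+\log|R|.$$

\begin{proposition}\label{geom}
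For regular $x$ and $|\xi|=1$,
\begin{equation}\label{near}
\sum_{\alpha\ \kappa\text{-near}}k\ip\alpha\xi^2\le C\kappa.
\end{equation}
If $\kappa\ge16$ and not all roots are $\kappa$-near, there are a $(C/\kappa)$-Hardy weight $\beta$ and functions $c_\alpha=c_\alpha\circ\sigma_\alpha$, locally Lipschitz on $\{\beta<\infty\}$, such that for all such $x$ and $\xi$
\begin{gather}
\sum_{\alpha\ \kappa\text{-middle}}\frac{k|\ip\alpha\xi|}{|\ip\alpha x|}\le C\beta,\qquad
\frac k{|\ip\alpha x|}\le Cc_\alpha\beta\ \text{ if $\alpha$ is $\kappa$-far},\label{mid}\\
|R|^{-1}\le c_\alpha\le C,\qquad\sum_\alpha c_\alpha|\ip\alpha\xi|\le C\ell,\qquad\GG(c_\alpha)\le C\ell\beta^2/\kappa.\label{far}
\end{gather}
\end{proposition}
\begin{proof}
Let $\xi_\OO$ be the projection of $\xi$ on the span of $\OO$, so that $\sum_\OO|\xi_\OO|^2\le2$. In each case the roots of $\OO$ of a given height satisfy $\sum\ip\alpha\xi^2\le C|\xi_\OO|^2$. This gives \eqref{near}.

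In case (A) put $S_h=\sum_i(z_{i+h}-z_i)^{-2}$, which decreases with $h$. For $h\ge M$ and $q=\lfloor h/M\rfloor$, the gap $z_{i+h}-z_i$ contains $q$ consecutive gaps of $M$ steps. Since $(t_1+\dots+t_q)^{-2}\le q^{-3}\sum t_\nu^{-2}$, we have
\begin{equation}\label{Sh}
S_h\le q^{-2}S_M\le4(M/h)^2S_M.
\end{equation}
For each orbit containing roots of height at least $M$ we define
$$\beta_\OO=\begin{cases}kMS_M^{1/2}&\text{in case (A)},\\ km/\rho&\text{in case (B) with }M\ge2,\\ k\big(\sum_{\alpha\in\OO}\ip\alpha x^{-2}\big)^{1/2}&\text{otherwise (then $M=1$)},\end{cases}$$
and we put $\beta=c(\sum\beta_\OO^2)^{1/2}$. In case (B) we always have $km/\rho\le C\beta_\OO$. The map $(t_\nu)\mapsto(\sum t_\nu^{-2})^{-1/2}$ is $1$-Lipschitz for the maximum norm, and $kM\ge\kappa$. Hence $1/\beta$ is $(C/\kappa)$-Lipschitz. To see that $\beta$ is a Hardy weight for small $c$, it suffices to prove
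\begin{equation}\label{HO}
\int\beta_\OO^2v^2\,dm_k\le C\int|(\nabla v)_\OO|^2dm_k,\qquad v\in C_c^\infty.
\end{equation}
For the weight $km/\rho$ this is the radial Hardy inequality. It holds with $C=1$ for every $k>0$, because $w$ is homogeneous of degree at least $2km$ in the plane.

In the other cases let $L=\lceil M/2\rceil$, so that $kL\ge8$. Summing over the $\alpha\in\OO$ with $h_\alpha\ge L$, put
$$\Psi=k\sum\log|\ip\alpha x|,\qquad X=\nabla\Psi,\qquad\Sigma=\sum\ip\alpha x^{-2}.$$
Then $\operatorname{div}X=-2k\Sigma$ in each chamber of $\OO$. With $Z=\frac12\nabla\log w$ we claim that
\begin{equation}\label{ZX}
|X|^2\le2\ip ZX,\qquad\ip ZX\ge\tfrac12k^2L\Sigma.
\end{equation}
If $L=1$, then \eqref{harm}, applied to single orbits and to unions of two orbits, gives $\ip ZX=|X|^2=2k^2\Sigma$. In case (A) we may suppose by symmetry that $x_i=z_i$. Let $q_{ij}$ be $1/(z_i-z_j)$, respectively $2z_i/(z_i^2-z_j^2)$, and let $\theta_{ij}=1_{|i-j|\ge L}$. Then $X_i=k\sum_j\theta_{ij}q_{ij}$. The second orbit of $B_n$ does not contribute to $\ip ZX$, since there $\sum X_i/z_i=0$. For $i<j<l$ put $A=q_{ij}q_{il}$ and $B=q_{li}q_{lj}$. Then
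$$A\ge0,\qquad B\ge(z_l-z_i)^{-2},\qquad q_{ji}q_{jl}=-A-B,$$
and therefore
\begin{align*}
k^{-2}\ip ZX&=\sum_{i\ne j}\theta_{ij}q_{ij}^2+\sum_{i<j<l}\big[(\theta_{il}-\theta_{jl})A+(\theta_{il}-\theta_{ij})B\big],\\
k^{-2}|X|^2&=\sum_{i\ne j}\theta_{ij}q_{ij}^2+2\sum_{i<j<l}\big[\theta_{ij}(\theta_{il}-\theta_{jl})A+\theta_{jl}(\theta_{il}-\theta_{ij})B\big].
\end{align*}
All terms are nonnegative, whence the first inequality in \eqref{ZX}. If $l-i\ge L$, the term $q_{li}^2$ and the $L-1$ indices $j$ with $i<j<i+L$ each contribute at least $(z_l-z_i)^{-2}$ to the first line. As $\Sigma\le2\sum_{h\ge L}S_h$, the second inequality follows.

Let $0\le\chi\le1$ be smooth, nondecreasing and zero near $-\infty$. Integrate $\operatorname{div}(wv^2\chi(\Psi)X)$ over each chamber of $\OO$. The field $\chi(\Psi)X$ is smooth up to the boundary, where $w\in W^{1,1}_{loc}$ vanishes, so the integral is zero. Dropping the nonnegative term containing $\chi'$, we obtain
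$$\int\chi(\Psi)v^2\big(\operatorname{div}X+2\ip ZX-\tfrac12|X|^2\big)dm_k\le2\int|(\nabla v)_\OO|^2dm_k.$$
By \eqref{ZX} the bracket is at least $k^2L\Sigma/4$. In case (A) we have $\Sigma\ge\sum_{h=L}^MS_h\ge MS_M/2$. Letting $\chi\uparrow1$ proves \eqref{HO}.

The $\kappa$-middle roots of $\OO$ contribute at most $C\beta_\OO|\xi_\OO|$ to the sum in \eqref{mid}. This is immediate in cases (B) and (C). In case (A) the roots of height $h$ contribute at most $4kS_h^{1/2}|\xi_\OO|$, by the Cauchy--Schwarz inequality. Summing over $\OO$ gives the first part of \eqref{mid}.

If $\OO$ contains no $\kappa$-far roots, take $c_\alpha=|R|^{-1}$. Otherwise take
$$c_\alpha=\max\big(k/(\beta d_\alpha),\,|R|^{-1}\big),\qquad
d_\alpha=\begin{cases}|y_a-y_b|+\zeta_a+\zeta_b&\text{in case (A)},\\ |\ip\alpha x|+M\rho/m&\text{in case (B)},\end{cases}$$
where $\zeta_a$ is the $(2M+1)$-th smallest of the numbers $|y_a-y_1|,\dots,|y_a-y_n|$. These functions $d_\alpha$ are $C$-Lipschitz, $d_{g\alpha}(gx)=d_\alpha(x)$ for $g\in G$, and $d_\alpha\le C|\ip\alpha x|$ when $\alpha$ is $\kappa$-far. This gives the second part of \eqref{mid}. We claim that
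\begin{equation}\label{d}
\frac{kM}{d_\alpha}\le C\beta_\OO,\qquad\sum_{\alpha\in\OO}\frac{k|\ip\alpha\xi|}{d_\alpha}\le C\ell\beta_\OO|\xi_\OO|,\qquad
\sum_{\gamma:\,\delta_\gamma d_\alpha\ne0}\frac{k(\gamma)}{d_{\sigma_\gamma\alpha}}\le C\ell\beta.
\end{equation}
In case (A), if $y_a=z_i$, then $\zeta_a$ is at least one of the gaps $|z_{i\pm M}-z_i|$. So $\sum\zeta_a^{-2}\le2S_M$, which gives the first bound. Let $s_a$ be the sum of $k/d_\alpha$ over the roots of $\OO$ involving $a$. Separating the heights below $M$ from the others and using \eqref{Sh}, we find
$$\Big(\sum_as_a^2\Big)^{1/2}\le CkMS_M^{1/2}+Ck\sum_{M\le h<n}S_h^{1/2}\le C\ell\beta_\OO.$$
This gives the second bound. The third sum contains only roots $\gamma\in\OO$ sharing one index with $\alpha$, so it is at most $s_a+s_b$.

In case (B), $d_\alpha\ge c(h_\alpha+M)\rho/m$, which gives the first two bounds. The map $\gamma\mapsto\pm\sigma_\gamma\alpha$ is at most two-to-one on the positive roots of the component. So the third sum is at most $C\ell k^*m/\rho$, where $k^*$ is the larger multiplicity of the component. The orbit carrying $k^*$ also has $m$ walls and takes part in $\beta$, so $k^*m/\rho\le C\beta$. This proves \eqref{d}.

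The first two parts of \eqref{far} follow at once. Since $|\nabla d_\alpha|$ and $|\delta_\gamma d_\alpha|$ are at most $C$, \eqref{d} also gives $\GG(1/d_\alpha)=\GG(d_\alpha)\le C\ell\beta^2/\kappa$. Division by the invariant function $\beta$ adds at most $C\beta/\kappa$ to $\GG^{1/2}$, and truncation does not increase $\GG$. The proof is complete.
\end{proof}

We come to the main result.

\begin{theorem}\label{upper}
For every root system $R$ of rank $r\ge1$ in $\mathbb R^N$, every multiplicity function $k\ge0$ and every unit vector $\xi$,
$$\norm{\RR_\xi}_{L^1\to L^{1,\infty}}\le C\LL(R),\qquad\norm{\RR}_{L^1\to L^{1,\infty}}\le C\sqrt r\,\LL(R).$$
\end{theorem}
\begin{proof}
Let $P$ be the projection on $\mathbb R\xi$ and $\tau=1$, or let $P$ be the identity and $\tau=\sqrt r$. Averaging over the unit sphere of the span of $R$ shows that \eqref{near}--\eqref{far} hold with $|P\alpha|/\tau$ in place of $|\ip\alpha\xi|$. By homogeneity it suffices to prove that
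$$m_k\{|P\nabla_kUf|>2\}\le C\tau\LL(R)\norm f_{1,k}.$$
Define $p$ by $p'=\ell$. Then $|R|^{p-1}$, $\tau^{p-1}$ and $\ell^{p-1}$ are at most $C$.

Choose $J$ with $|R|\le2^J<2|R|$. Apply Proposition \ref{obst} successively with $\lambda=2^J,2^{J-1},\dots,1$, obtaining
$$Uf=U\mu_J+u_J,\qquad U\mu_{j+1}=U\mu_j+u_j\quad(0\le j<J).$$
Put $\Omega_j=\{u_j\ne0\}$ and $\Omega=\bigcup\Omega_j$. Then $m_k(\Omega_j)\le2^{-j}\norm f_{1,k}$, and for $j<J$ we have $\norm{\Lambda u_j}_{2,k}^2\le C2^j\norm f_{1,k}$. As in \cite{Mu}, $\nabla_ku_J$ vanishes outside $\Omega_J\cup\bigcup_\alpha\sigma_\alpha\Omega_J$, a set of measure at most $\norm f_{1,k}$. Also $\norm{\nabla_kU\mu_0}_{2,k}^2\le\norm f_{1,k}$. There remains
$$u=\sum_{j<J}u_j=UF,\qquad F=\mu_J-\mu_0,\qquad\norm F_{1,k}+\norm F_{p,k}^p\le C\norm f_{1,k},$$
and we may discard $\Omega$. For a.e.\ $x\notin\Omega$,
\begin{equation}\label{off}
P\nabla_ku(x)=-\sum_\alpha\frac{k\,P\alpha}{\ip\alpha x}\,u(\sigma_\alpha x).
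\end{equation}
We first show that the modulus of this sum exceeds $1$ on a set of measure at most $C\tau\ell\norm f_{1,k}$.

Let $\kappa_0\ge16$ be an absolute constant so large that the weights of Proposition \ref{geom} have $\varepsilon\le1/32$ for $\kappa\ge\kappa_0$. Let $\kappa_1$ be the least number of the form $2^i\kappa_0$, $i\ge0$, exceeding $C_1\ell^7$, with $C_1$ a large absolute constant. Every root is $\kappa_0$-near, or $\kappa_1$-far, or $\kappa$-middle for some $\kappa\in\{\kappa_0,2\kappa_0,\dots,\kappa_1\}$. We estimate the sums of the moduli of the corresponding terms of \eqref{off}.

\emph{Near roots.} Change $x$ into $\sigma_\alpha x$ and use \eqref{near} and \eqref{energy}. For any $\kappa>0$, the $\kappa$-near terms have integral over $\Omega^c$ at most
\begin{equation}\label{nearL1}
\begin{split}
\sum_{j<J}\int_{\Omega_j}\sum_{\alpha\ \kappa\text{-near}}k|P\alpha||\delta_\alpha u_j|\,dm_k
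&\le C\tau\sqrt\kappa\sum_{j<J}m_k(\Omega_j)^{1/2}\norm{\Lambda u_j}_{2,k}\\
&\le C\tau\sqrt\kappa\,\ell\norm f_{1,k}.
\end{split}
\end{equation}
With $\kappa=\kappa_0$ this is what we need.

\emph{Middle roots.} By \eqref{mid}, the $\kappa$-middle terms add up to $\sum t_\alpha(x)|\beta u|(\sigma_\alpha x)$, where $t_\alpha=t_\alpha\circ\sigma_\alpha\ge0$ and $\sum t_\alpha\le C\tau$. By Schur's test and Theorem \ref{hardy} with $\omega=1$, this has $L^p$-norm at most $C\tau(\sqrt\ell+\ell/\sqrt\kappa)\norm F_{p,k}$. There are at most $C\log\ell$ values of $\kappa$, so the total is at most $C\tau\ell\norm F_{p,k}$. Chebyshev's inequality gives the required bound.

\emph{Far roots.} Take $\beta$ and $c_\alpha$ from Proposition \ref{geom} with $\kappa=\kappa_1$. Put $K=\beta U$ and $F_\alpha=|F|\circ\sigma_\alpha$. As $U$ is positive and commutes with $G$, the far terms add up to at most $C\sum|P\alpha|c_\alpha KF_\alpha$. We move the coefficients inside $K$, so as to use its weak type only once. On $E_i=\{2^i\le c_\alpha<2^{i+1}\}$,
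$$c_\alpha KF_\alpha\le4K(c_\alpha F_\alpha)+e_\alpha,\qquad e_\alpha=c_\alpha K\big(F_\alpha1_{\{c_\alpha<2^{i-1}\}}\big).$$
The weight $\omega=c_\alpha+\ell^2(c_\alpha-2^{i-1})_+$ satisfies $\GG(\omega)\le(1+\ell^2)^2\GG(c_\alpha)$. By \eqref{far} and the choice of $\kappa_1$, Theorem \ref{hardy} applies to it. We have $\omega\ge\ell^2c_\alpha/2\ge c\ell^2c_\alpha^p$ on $E_i$, and $\omega=c_\alpha$ on $\{c_\alpha<2^{i-1}\}$. Hence
$$\int_{E_i}e_\alpha^p\,dm_k\le C\ell^{p-2}\int c_\alpha F_\alpha^p\,dm_k.$$
At most $C\ell$ of the sets $E_i$ are nonempty, so $\norm{e_\alpha}_{p,k}^p\le C\int c_\alpha|F|^pdm_k$. By H\"older's inequality and \eqref{far},
$$\Big\Vert\sum_\alpha|P\alpha|e_\alpha\Big\Vert_{p,k}^p\le|R|^{p-1}\sum_\alpha|P\alpha|\norm{e_\alpha}_{p,k}^p\le C\tau\ell\norm F_{p,k}^p.$$
Also $\norm{\sum|P\alpha|c_\alpha F_\alpha}_{1,k}\le C\tau\ell\norm F_{1,k}$. Theorem \ref{hardy}(a) and Chebyshev's inequality now give the required bound. The theorem is proved, except when $R$ is irreducible of rank $2$.

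\emph{Rank two.} We must replace $\ell$ by $\sqrt\ell$, and we may treat the orbits in \eqref{off} one at a time. Let $\OO$ have $m$ walls and multiplicity $k>0$. The terms of height $1$ vanish outside a set of measure at most $2m_k(\Omega)$.

Number the walls so that the $j$-th makes the angle $\vartheta_j=\vartheta_0+j\pi/m$ with $x$, where $0<\vartheta_0<\pi/m$ and $-m/2\le j<m/2$. The remaining terms have $j\ne0,-1$, and their heights are $|j|$ or $|j|+1$. The reflection of $x$ in the $j$-th wall is $O^jx^*$, where $O\in G$ is the rotation by $2\pi/m$ and $x^*$ is the reflection of $x$ in the wall number $0$. The map $x\mapsto x^*$ carries each sector onto the next one and preserves $m_k$. In the polar frame at $x$,
$$\frac\alpha{\ip\alpha x}=\frac1\rho\,(1,-\cot\vartheta_j),\qquad\Big|\cot\vartheta_j-\frac m{\pi j}\Big|\le C\Big(1+\frac m{j^2}\Big).$$
Recall that $\beta=km/\rho$ is a $(km)^{-1}$-Hardy weight, and put $v=\beta u$.

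Suppose that $km\ge32\ell$. Then $\norm v_{p,k}^p\le C\sqrt\ell\norm f_{1,k}$ by Theorem \ref{hardy}. The sum of the remaining terms has modulus at most
$$\Big|\sum_{0<|j|\le m/2}\frac{v(O^jx^*)}j\Big|+C\sum_{0<|j|\le m/2}\Big(\frac1m+\frac1{j^2}\Big)|v(O^jx^*)|.$$
The second sum has $L^p$-norm at most $C\norm v_{p,k}$. The first is a truncated discrete Hilbert transform along the orbits of $O$. Such transforms are of weak type $(1,1)$ and of type $(2,2)$ on $\mathbb Z$ with absolute constants, hence also on $\mathbb Z/m\mathbb Z$. So the sum exceeds a given absolute constant on a set of measure at most $C\int\min(|v|,v^2)\,dm_k\le C\norm v_{p,k}^p$, as required.

Suppose that $km<32\ell$. By \eqref{nearL1}, the $(1/\ell)$-near terms have integral at most $C\sqrt\ell\norm f_{1,k}$. The other remaining terms have $|j|\ge m/(64\ell^2)$. Their sum has modulus at most $C(\beta U\bar F)(x^*)$, where
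$$\bar F=\sum_{m/(64\ell^2)\le|j|\le m/2}\frac{|F|\circ O^j}{|j|},\qquad\norm{\bar F}_{1,k}\le C\log\ell\,\norm f_{1,k}.$$
Theorem \ref{hardy}(a) finishes the proof.
\end{proof}

These bounds have the right order for every irreducible root system.

\begin{theorem}\label{lower}
Let $R$ be irreducible of rank $N$ and let $k>0$ be constant. Then
\begin{align*}
\sup_{|\xi|=1}\norm{\RR_\xi}_{L^1\to L^{1,\infty}}&\ge c\min(k,1)\,\LL(R),\\
\norm{\RR}_{L^1\to L^{1,\infty}}&\ge c\min(k,1)\sqrt N\,\LL(R).
\end{align*}
\end{theorem}
\begin{proof}
If $W$ is the weak type norm of $\RR_\xi$, then by interpolation and duality its norms on $L^{4/3}$ and $L^4$ are at most $CW^{1/2}$. Its norm on $L^2$ is $1$, so $W\ge c$. We may therefore assume that $|R|$ is large, so that $R$ is classical or dihedral. We test the operators on $f=\Lambda u$, for which $\RR f=-\nabla_ku$.

\emph{Classical systems.} For nonnegative compactly supported $u\in H^1_k$,
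\begin{equation}\label{L1}
\norm{\Lambda u}_{1,k}\le2\,m_k\{u\ne0\}^{1/2}\norm{\Lambda u}_{2,k}.
\end{equation}
Indeed, $(u-e^{-t\Lambda}u)/t$ has integral zero, is nonpositive on $\{u=0\}$ and has $L^2$-norm at most $\norm{\Lambda u}_{2,k}$. So it satisfies this bound, and we let $t\to0$.

Put $D=N+(k+1)|R|$. Since $\Delta_k\varpi=0$, for radial $\psi$ we have $\Delta_k(\varpi\psi)=\varpi\,(\psi''+(D-1)\psi'/|x|)$, and so $\norm{\Lambda(\varpi\psi)}_{2,k}=\norm{\varpi\psi'}_{2,k}$. By approximation this applies to $\Phi=\varpi\,(1-|x|)_+$ and gives
$$\norm{\Lambda\Phi}_{2,k}^2=\tfrac12(D+1)(D+2)\norm\Phi_{2,k}^2.$$
For $i\in\mathbb Z$ let $\Phi_i=\operatorname{sgn}\Phi\cdot\min((|\Phi|-2^i)_+,2^i)$ and $V_i=\{|\Phi|>2^i\}$. By \eqref{energy}, $\sum\norm{\Lambda\Phi_i}_{2,k}^2\le\norm{\Lambda\Phi}_{2,k}^2$, while $\sum4^im_k(V_i)$ is comparable to $\norm\Phi_{2,k}^2$. Hence for some $i$
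$$0<D^{-2}\norm{\Lambda\Phi_i}_{2,k}^2+4^im_k(V_i)\le C4^im_k(V_{i+1}).$$
Fix a chamber $\mathcal C$ and put $V=V_{i+1}\cap\mathcal C$. For $E\subset G$ let $u=2^{-i}|\Phi_i|$ on the chambers $g\mathcal C$, $g\in E$, and $u=0$ elsewhere. This function is Lipschitz, and it equals $1$ on $gV$ for $g\in E$. As $\Phi_i$ is skew-invariant, \eqref{energy} shows that $\norm{\Lambda u}_{2,k}^2\le4^{-i}\norm{\Lambda\Phi_i}_{2,k}^2|E|/|G|$. Thus \eqref{L1} gives
\begin{equation}\label{test}
\norm{\Lambda u}_{1,k}\le CD\,|E|\,m_k(V).
\end{equation}

Let $R$ be $A_{n-1}$, $B_n$ or $D_n$, with $\mathcal C\subset\{x_1<\dots<x_n\}$. We choose $E$ in the subgroup $\mathfrak S_n$ of permutations, acting by $ge_s=e_{g(s)}$. For $g\in\mathfrak S_n\setminus E$ and $x\in V$,
\begin{equation}\label{perm}
\nabla_ku(gx)=-k\sum_{s>t:\ g\circ(s\,t)\in E}\frac{e_{g(s)}-e_{g(t)}}{x_s-x_t}.
\end{equation}
Let $Q=\lfloor n^{1/4}\rfloor$ and $L=\lfloor n/(3Q)\rfloor$. Take consecutive blocks $B_1,\dots,B_Q$ of $L$ integers each inside $[n/4,3n/4]$, and let $B_0$ be the rest of $\{1,\dots,n\}$. We colour the integers as follows. Those of $B_0$ get the colour $0$. For $1\le i<j$, exactly $j-i-1$ elements of $B_j$ get the colour $i^+$. The other elements of $B_j$ get the colours $j^+$ and $j^-$, at least $L/4$ of them each. Say that, for $g$, the place $s$ holds the colour of $g(s)$. Let $E$ be the set of $g$ for which every block holds every colour as often as it does for the identity.

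For $1\le i<j$ let $E_{ij}$ be the set of permutations obtained from an element of $E$ by exchanging a place of $B_i$ holding $i^+$ with a place of $B_j$ holding $j^-$. These sets are disjoint from one another and from $E$. For $g\in E_{ij}$, exactly one place $t\in B_i$ holds $j^-$, and exactly $j-i$ places $s\in B_j$ hold $i^+$. These $j-i$ pairs $(s,t)$ are precisely those which occur in \eqref{perm}. In particular
$$(j-i)\,|E_{ij}|\ge|E|L^2/16.$$

Fix $x\in V$. Since $|x|\le1$, we have $|x_s|\le2/\sqrt n$ for $n/4\le s\le3n/4$. Let $\delta_{ij}=\max_{s\in B_j}x_s-\min_{t\in B_i}x_t$. For $1\le d\le Q/2$ we get $\sum_i\delta_{i,i+d}\le8d/\sqrt n$. So at least $Q/4$ indices $i$ satisfy $\delta_{i,i+d}\le32d/(Q\sqrt n)$. For such $i$ and $g\in E_{i,i+d}$, \eqref{perm} gives
$$|\nabla_ku(gx)|\ge kQ\sqrt n/32,\qquad|\ip\xi{\nabla_ku(gx)}|\ge kQ/16.$$
Here $\xi_a=\pm n^{-1/2}$ according to the sign in the colour of $a$, and $\xi_a=0$ on $B_0$. Projecting $\xi$ on the span of $R$ and normalizing it preserves the last inequality. For each $x\in V$ the number of such $g$ is at least
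$$\sum_{d\le Q/2}\frac Q4\cdot\frac{|E|L^2}{16d}\ge c|E|QL^2\log n.$$
Both inequalities thus hold on a set of measure at least $c|E|QL^2m_k(V)\log n$. We compare with \eqref{test}, using $QL\ge cn$ and $D\le C(k+1)n^2$. This gives the lower bounds $c\frac k{k+1}\sqrt n\log n$ for $\RR$ and $c\frac k{k+1}\log n$ for $\RR_\xi$.

\emph{Dihedral systems.} Let $R=I_2(m)$ and let $\xi$ be any unit vector. Since $W\ge c$, we may assume that $k\ge m^{-1/2}$. Now put
$$D=2+2km,\qquad\delta=m^{-1/8},\qquad A=\tfrac1{16}\log m.$$
Use polar coordinates with $\ip\xi x=\rho\sin\theta$, and let $s=D\log\rho$. Up to a constant factor, which plays no role, $dm_k=e^s\,ds\,d\nu(\theta)$, where $\nu$ gives mass $1/(2m)$ to each chamber. So arcs of length at least $\delta$ have mass comparable to their length.

Fix $\chi\in C_c^\infty(0,1)$ and $\phi\in C_c^\infty(-2,2)$ with values in $[0,1]$, equal to $1$ on $[\frac13,\frac23]$ and on $[-1,1]$ respectively. Put
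$$u=\Psi(s)\phi_\delta(\theta),\qquad\Psi(s)=e^{-s}\chi(s/A),\qquad\phi_\delta(\theta)=\phi(\theta/\delta).$$
Then $\norm u_{1,k}\le CA\delta$, and $1\le\rho\le2$ on the support of $\Psi$. Moreover
$$\Delta_ku=D^2\rho^{-2}\big(\Psi''+(1-2/D)\Psi'\big)\phi_\delta+\Psi\,\Delta_k\phi_\delta.$$
The bracket has modulus at most $Ce^{-s}/A$. By \eqref{grad} and Taylor's formula, $|\Delta_k\phi_\delta|\le CD\delta^{-2}$ for $1\le\rho\le2$. As $A\delta^{-3}\le CD$, it follows that $\norm{\Delta_ku}_{1,k}\le CD^2\delta$. From $\Lambda u=(2\sqrt\pi)^{-1}\int_0^\infty(u-e^{t\Delta_k}u)\,t^{-3/2}dt$ we obtain
$$\norm{\Lambda u}_{1,k}\le C\norm u_{1,k}^{1/2}\norm{\Delta_ku}_{1,k}^{1/2}\le CD\delta\sqrt A.$$

The set where $A/3\le s\le2A/3$ and $3\delta\le\theta\le\delta e^{A-s}$ has measure at least $c\delta Ae^A$. On it $\theta\le m^{-1/16}$ and
$$T_\xi u(x)=-2k\sum_\alpha\frac{\ip\xi{x-\sigma_\alpha x}}{|x-\sigma_\alpha x|^2}\,u(\sigma_\alpha x).$$
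All terms of the sum are nonnegative. At least $cm\delta$ of the points $\sigma_\alpha x$ have their angle in $[-\delta,\delta]$, and each of these contributes at least $ce^{-s}/\theta$. Hence $|T_\xi u|\ge cDe^{-A}$ on this set, and $W\ge c\sqrt A$.
\end{proof}

For reducible systems the logarithm is not always needed. Applying Proposition \ref{obst} once, at the level $\lambda\sqrt{1+|R_+|}$, and discarding all reflections of $\{u\ne0\}$ gives $\norm\RR_{L^1\to L^{1,\infty}}\le2\sqrt{1+|R_+|}$. For $G=\mathbb Z_2^N$ and constant $k>0$ this is the true order. Indeed, \eqref{test} remains valid, and for $E=\{1\}$ and $x\in V$ we have $|\nabla_ku(\sigma_jx)|=k/|x_j|\ge k\sqrt{N/2}$ for at least $N/2$ of the reflections $\sigma_j$. So the norm is at least $c\min(k,1)\sqrt N$.

We end with two applications. The first is the theorem of \cite{AS} with explicit constants. We write $p^*=\max(p,p')$.

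\begin{corollary}\label{Lp}
For all $R$, all $k\ge0$ and $|\xi|=1$,
\begin{align*}
\norm{\RR_\xi f}_{p,k}&\le Cp^*\,\LL(R)^{|1-2/p|}\norm f_{p,k},&&1<p<\infty,\\
\norm{\RR f}_{p,k}&\le Cp'\,\big(\sqrt r\,\LL(R)\big)^{2/p-1}\norm f_{p,k},&&1<p\le2.
\end{align*}
\end{corollary}
\begin{proof}
For $p\le4/3$, apply the Marcinkiewicz theorem to Theorem \ref{upper} and the $L^2$-bound. For $4/3<p\le2$ use the Riesz--Thorin theorem, and for $p>2$ use $\RR_\xi^*=-\RR_\xi$.
\end{proof}

\begin{corollary}[Riesz inequalities]
For $1<p<\infty$, unit vectors $\xi,\xi'$ and $f\in\mathcal S(\mathbb R^N)$,
$$\norm{T_\xi T_{\xi'}f}_{p,k}\le C(p^*)^2\,\LL(R)^{|2-4/p|}\norm{\Delta_kf}_{p,k}.$$
\end{corollary}
\begin{proof}
As in \cite{AS}, write $T_\xi T_{\xi'}f=-\RR_\xi\RR_{\xi'}\Delta_kf$ and apply Corollary \ref{Lp} twice.
\end{proof}

\end{document}
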